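# MODEL SELECTION FOR HIGH-DIMENSIONAL AUTOREGRESSIONS WITHOUT STABILITY

Claude

*Autonomous unpublished manuscript*

Let $X_0,\ldots,X_T$ be one trajectory of a Gaussian autoregression in $\mathbb R^d$, where $d$ may be much larger than $T$. The transition matrix $A$ is sparse, has low rank, or belongs to one of several linear spaces. The known optimal bounds for this problem require stability or a related restriction on the growth of the powers of $A$. We show that a bound on the operator norm of $A$ suffices. For a known noise level, a single estimator has squared Frobenius risk of order at most $k\log(ed^2/k)/T$ when $A$ has $k$ nonzero entries, and $rd/T$ when it has rank $r$. This holds for every $T\ge4$, every initial state and any configuration of unit or explosive roots, and we prove matching lower bounds. The method turns the trajectory into a regression with an unknown variance and applies a multiplicative penalty. For an unknown noise level, the same rates hold for $A$ up to a scalar factor, and for $A$ itself unless it is close to a multiple of an orthogonal matrix. This exception cannot be removed. Finally, networks of bounded degree are recovered from a trajectory of length of order $\log d$.

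**1. Introduction.** We observe

$$X_{t+1}=AX_t+\sigma\varepsilon_t,\qquad t=0,\ldots,T-1,\tag{1.1}$$

where $X_0=x_0$ is an arbitrary point of $\mathbb R^d$, $\sigma>0$, and the $\varepsilon_t$ are independent standard Gaussian vectors. When $T<d$, the matrix $A$ can only be estimated if it has some structure. Apart from that structure, our sole assumption is that

$$\|A\|\le R\qquad\text{for some }R\ge1,\tag{1.2}$$

where $\|\cdot\|$ is the operator norm. Three questions will be addressed.

(P1) Under (1.2) alone, can a sparse or low-rank $A$ be estimated at the rates available for independent observations?

(P2) Can this be done without knowing the structure, and without knowing $\sigma$?

(P3) Can the graph of the nonzero entries of $A$ be found when $T$ is of order $\log d$?

These questions have been much studied for stable processes. Negahban and Wainwright (2011) treat low-rank matrices, and Han, Lu and Liu (2015) sparse ones, when $\|A\|<1$. Basu and Michailidis (2015) and Basu, Li and Michailidis (2019) allow any spectral radius below one, with constants governed by the extreme values of the spectral density. The bounds of Tyagi and Efimov (2023) under convex constraints involve $\sum_t\|A^t\|$. For regressors with unit roots, see Mei and Shi (2024).

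Without mixing, the main tool is the martingale analysis of least squares by Simchowitz et al. (2018) and Sarkar and Rakhlin (2019). It concerns unstructured matrices and $T\ge d$, and its bounds contain the logarithm of the size of the trajectory. In high dimension this logarithm can be of order $T$, even for a stable system. For instance, twice the shift matrix is sparse and nilpotent, but satisfies $\|A^t\|=2^t$ for all $t<d$. Least squares is in fact inconsistent for a matrix as simple as $1.1I_2$; see Nielsen (2008), Phillips and Magdalinos (2013) and Sarkar and Rakhlin (2019). Chatzikiriakos and Iannelli (2024) can select an unstable system from a finite list. However, discretizing a model would require a mesh exponentially small in $T$. To our knowledge, (P1)–(P3) were open, even for stable matrices subject only to (1.2).

We start from the work of Baraud, Giraud and Huet (2009) on Gaussian regression with an unknown variance. They select a model by minimizing its residual sum of squares multiplied by a penalty factor, so that each model supplies its own variance estimate. Their bounds require nothing of the design. To exploit this, we condition on a subsample of the trajectory and regress each remaining state on its past and its future. The possibly huge part of the trajectory then becomes a fixed design. In exchange, the variance of the regression depends on $A$, so it is unknown even when $\sigma$ is known.

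The conditioning device is classical. It is due to Ogawara (1951), underlies the coding method of Besag (1974), and was used by Dufour and Torrès (2000) for exact tests in nonstationary autoregressions. Our residual sum of squares is a normalized form of the score matching contrast of Hyvärinen (2005). Two difficulties remain. The new regression is curved, and we need an entropy bound for it that does not depend on the design. We must also recover $A$ from a parameter that does not always determine it.

Section 2 describes the models and Section 3 the conditional regression. Problems (P1) and (P2) are solved in Sections 4 and 5, and (P3) in Section 6. Section 7 shows that two features of ordinary regression do not carry over to (1.1). Proofs occupy Sections 8 to 10. Our results are statistical: the estimators involve exhaustive searches, and their constants have not been calibrated for practical use.

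We end with some notation. Throughout, $T\ge4$, $n=\lfloor T/4\rfloor$ and $N=nd$. We write $\|\cdot\|$ for the Euclidean norm of a vector and $\|\cdot\|_F$ for the Frobenius norm. The letters $C$ and $c$ denote positive constants that depend on $R$ only and may change from line to line.

**2. Three examples of structured autoregressions.** The following notion covers the structures of interest.

DEFINITION 1. Let $D$ be a positive integer. A *model of size $D$* is either a linear subspace of $\mathbb R^{d\times d}$ of dimension at most $D$, or the set of matrices of rank at most $r$, with $D=2rd$.

2.1. *Sparse networks.* The entry $A_{ij}$ is nonzero when series $j$ acts directly on series $i$. The matrices supported by a given set of $k$ entries form a model of size $k$, and there are $\binom{d^2}{k}$ such models. The degrees of the nodes are unrestricted.

2.2. *Reduced rank.* When the past acts through $r$ linear combinations of the series, $A$ belongs to a single model of size $2rd$.

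2.3. *Linear restrictions.* Banded matrices, Toeplitz matrices and linear combinations of given adjacency matrices form linear models. Their size may be much smaller than $d$.

**3. From one trajectory to a regression with an unknown variance.** For $B\in\mathbb R^{d\times d}$, set

$$H(B)=I+B^\top B,\qquad h(B)=\frac{\operatorname{tr}H(B)}d,\qquad \theta(B)=\frac{[\,-B,\ H(B),\ -B^\top\,]}{h(B)}.$$

Thus $\theta(B)$ is a $d\times3d$ matrix whose middle block has trace $d$. We write $H=H(A)$ and $h=h(A)$, and note that $1\le h\le1+R^2$.

Let $\mathcal G$ be the $\sigma$-field generated by $X_0,X_4,\ldots,X_{4n}$. Let $Z$ be the $3d\times n$ matrix whose $j$th column stacks $X_{4j-3}$, $X_{4j-2}$ and $X_{4j-1}$.

LEMMA 1. *Conditionally on $\mathcal G$, we have $Z=\mu+\sigma J^{-1/2}\Xi$, where $\mu$ is $\mathcal G$-measurable, $\Xi$ has independent standard Gaussian entries, and*

$$J=\begin{pmatrix}H&-A^\top&0\\-A&H&-A^\top\\0&-A&H\end{pmatrix}.$$

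*Moreover, $\theta(A)\mu=0$ and $(1+R+R^2)^{-2}I\preceq J\preceq(1+R)^2I$.*

All the growth of the trajectory is therefore carried by $\mu$, on which we shall need no bound. Define

$$Q(B)=\|\theta(B)Z\|_F^2.$$

The columns of $\theta(A)Z$ are independent $\mathcal N(0,\sigma^2H/h^2)$ vectors. Hence $Q(A)$ is a sum of $N$ squared residuals, with unknown average variance $\sigma^2/h$.

**4. A penalized criterion and its risk.** Let $\{S_m,m\in\mathcal M\}$ be a finite collection of models of sizes $D_m$. Choose weights $L_m\ge0$ such that $\sum_me^{-L_m}\le1$, and set

$$\operatorname{pen}(m)=K(D_m+L_m).$$

Let $\hat A_m$ minimize $Q$ over the compact set $\{B\in S_m:\|B\|\le R\}$. Among the indices with $\operatorname{pen}(m)\le N$, let $\hat m$ minimize

$$\operatorname{Crit}(m)=Q(\hat A_m)\Bigl(1+\frac{\operatorname{pen}(m)}N\Bigr).\tag{4.1}$$

We set $\hat A=\hat A_{\hat m}$, or $\hat A=0$ if no index qualifies. This estimator does not use $\sigma$.

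When $\sigma$ is known, the residual variance provides an estimate of $h$. Let $1/\hat h$ be the point of $[(1+R^2)^{-1},1]$ closest to $Q(\hat A)/(\sigma^2N)$, and set

$$\tilde A=\hat h\,\hat A/h(\hat A).$$

Finally, define

$$\tau(A)=\min_{a\in\mathbb R}\frac{\|I-aA^\top A\|_F}{\sqrt d}\in[0,1].$$

THEOREM 1. *There are constants $K_0\ge1$ and $C$, depending on $R$ only, with the following property. Let $K\ge K_0$. For all $d\ge1$, $T\ge4$, $x_0$ and $\sigma$, all $m\in\mathcal M$ and all $A\in S_m$ satisfying (1.2),*

$$\mathbb E\Bigl\|\frac{\hat A}{h(\hat A)}-\frac A{h(A)}\Bigr\|_F^2\le C\,\frac{\operatorname{pen}(m)}T,\tag{4.2}$$

$$\tau(A)^2\,\mathbb E\|\hat A-A\|_F^2\le C\,\frac{\operatorname{pen}(m)}T,\tag{4.3}$$

$$\mathbb E\|\tilde A-A\|_F^2\le C\,\frac{\operatorname{pen}(m)}T.\tag{4.4}$$

No minimal length of the trajectory is required, and no factor $\log T$ appears. The quantity $\tau(A)$ vanishes exactly when $A$ is a nonzero multiple of an orthogonal matrix. Since $I-aA^\top A$ is the identity on the kernel of $A$,

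$$\tau(A)^2\ge1-\operatorname{rank}(A)/d.\tag{4.5}$$

**5. Choice of the weights and minimax rates.** We merge the collections of Sections 2.1 and 2.2. A support of cardinality $k\ge1$ receives the weight $\log\binom{d^2}k+k+1$, and the model of rank $r\ge1$ receives the weight $r+1$. Then $\sum_me^{-L_m}\le2\sum_{k\ge1}e^{-k-1}<1$. We take $K=K_0$.

COROLLARY 1. *If $A$ satisfies (1.2), has at most $k$ nonzero entries and has rank at most $r$, where $1\le k\le d^2$ and $1\le r\le d$, then*

$$\mathbb E\|\tilde A-A\|_F^2\le\frac CT\min\Bigl\{k\log\frac{ed^2}k,\ rd\Bigr\}.\tag{5.1}$$

*The same bound holds for $\hat A$ if $\min(k,r)\le d/2$.*

*For $d\ge64$ and known $\sigma$, the minimax squared Frobenius risks under (1.2), with $x_0$ arbitrary, lie between $c$ and $C$ times*

$$\min\Bigl\{\frac{k\log(ed^2/k)}T,\ k,\ d\Bigr\}\qquad\text{and}\qquad\min\Bigl\{\frac{rd}T,\ r\Bigr\}\tag{5.2}$$

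*for the sparse class and the low-rank class, respectively.*

The lower bounds are obtained with $A^2=0$, $\|A\|\le1$ and $x_0=0$. Allowing instability therefore changes the minimax risks by constant factors only.

The graph of $A$ does not depend on its scale, so (4.2) is enough to estimate it. Suppose that $A$ has $k$ nonzero entries, all of modulus at least $\gamma$, and threshold $\hat A/h(\hat A)$ at $\gamma/(2+2R^2)$. Each misclassified entry contributes at least the square of this threshold to the loss in (4.2). The expected number of errors is thus at most

$$Ck\,\frac{\log(ed^2/k)}{T\gamma^2},$$

whatever the degrees and without knowledge of $\sigma$.

**6. Estimating the rows one by one.** Exact recovery of the graph calls for a bound on every row. Here the procedure of Baraud, Giraud and Huet (2009) applies as it stands. We use it node by node, as Giraud (2008) did for independent observations.

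Fix $i\le d$. Let $Y\in\mathbb R^n$ be row $d+i$ of $Z$, and take the other $3d-1$ rows as explanatory variables. Consider all sets $F$ of at most $k_0=\lfloor n/(100\log(3d))\rfloor$ of these variables. Set $N_F=n-|F|$ and $L_F=3(|F|+1)\log(3d)$, and define $\operatorname{pen}_0(F)$ by

$$\mathbb E\Bigl(U-\frac{\operatorname{pen}_0(F)}{4N_F}V\Bigr)_+=(|F|+1)e^{-L_F},\tag{6.1}$$

where $U$ and $V$ are independent $\chi^2$ variables with $|F|+1$ and $N_F-1$ degrees of freedom. This is their penalty (4.4) with $K=4$.

Let $\hat F$ minimize $\operatorname{RSS}(F)(1+\operatorname{pen}_0(F)/N_F)$, where $\operatorname{RSS}$ is the least-squares residual sum. Let $\hat\beta\in\mathbb R^{3d}$ be the fitted coefficients, completed by zeros, and let $\hat v=\operatorname{RSS}(\hat F)/n$. Form the $d\times3d$ matrix whose $i$th row is $(e_{d+i}-\hat\beta)/\hat v$, and call its first two blocks $-\hat G$ and $\hat\Omega$. They estimate $-A/\sigma^2$ and $\Omega=H/\sigma^2$.

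To estimate $\sigma$, let $\tilde\Omega$ be a symmetric matrix closest to $\hat\Omega$ in the maximum absolute row sum norm, as in Yuan (2010), and set

$$\hat\sigma^2=\frac1T\sum_{t=0}^{T-1}\frac{\|X_t\|^2+\|X_{t+1}\|^2}{|X_t^\top\tilde\Omega X_t|+d}.\tag{6.2}$$

Let $s$ be the largest number of nonzero entries in a row of $\theta(A)$. If the rows and columns of $A$ have at most $b$ nonzero entries each, then $s\le(b+1)^2$. None of $R$, $s$ and $\sigma$ enters the construction.

THEOREM 2. *Assume (1.2) and $T\ge Cs\log(3d)$. With probability at least $1-d^{-2}$, the rows of $\hat G$ satisfy*

$$\max_i\|\sigma^2\hat G_i-A_i\|\le C\sqrt{\frac{s\log(3d)}T}.\tag{6.3}$$

*If $T\ge Cs^2\log(3d)$, then on the same event*

$$\max_i\|\hat\sigma^2\hat G_i-A_i\|\le Cs\sqrt{\frac{\log(3d)}T}.\tag{6.4}$$

Suppose that the degrees are bounded and that the nonzero entries have modulus at least $\gamma$. Thresholding $\hat\sigma^2\hat G$ at $\gamma/2$ then recovers the graph exactly from $T$ of order $\gamma^{-2}\log d$ observations. No condition on $\tau(A)$ is needed. We do not claim that the dependence on the degrees is optimal.

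**7. Two limitations.** For general sparse matrices, the factor $\tau(A)^2$ in (4.3) cannot be dropped, whatever the estimator.

PROPOSITION 1. *Let $d\ge T(T+1)$. Every estimator $\check A$ that does not use $\sigma$ satisfies $\sup\mathbb E\|\check A-A\|_F^2\ge d/4$. The supremum is over $x_0\in\mathbb R^d$, $\sigma\in\{1/2,1\}$ and the matrices with $\|A\|\le3$ and at most $3d$ nonzero entries.*

For known $\sigma$, the risk over this class is at most $Cd\log(d)/T$. Thus, when $\log d\ll T\ll\sqrt d$, knowing the variance makes the difference between a risk $o(d)$ and a risk of the order attained by the estimator zero.

One might also hope to extend Theorem 1 to matrices outside the models by adding a bias term $\inf_{B\in S_m}\|A-B\|_F^2$. This is impossible, even for a model of size two.

PROPOSITION 2. *Let $d\ge2T$ and $\sigma=1$. There are two matrices of norm one such that, for every $\eta>0$, every estimator satisfies $\sup\mathbb E\|\check A-A\|_F^2\ge d/32$. The supremum is over $x_0\in\mathbb R^d$ and the matrices within Frobenius distance $\eta$ of one of the two.*

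Both constructions use large initial states.

**8. Proofs of Theorems 1 and 2.** Lemmas 2 to 4, used below, are stated and proved in Section 9.

8.1. *Proof of Theorem 1.* By scaling, we may take $\sigma=1$. We work conditionally on $\mathcal G$; no constant will depend on $\mu$. Set $\theta_*=\theta(A)$, and equip $\mathbb R^{d\times3d}$ with the Euclidean norm

$$|\Delta|_\mu^2=\mathbb E\|\Delta Z\|_F^2=\|\Delta\mu\|_F^2+n\|\Delta J^{-1/2}\|_F^2\ \ge\ cn\|\Delta\|_F^2.\tag{8.1}$$

Write $\ell(B)=|\theta(B)-\theta_*|_\mu$. We have $\theta_*\mu=0$ and $\theta_*J^{-1}=[0,I,0]/h$. For $\Delta=\theta(B)-\theta_*$, it follows that $\mathbb E\langle\theta_*Z,\Delta Z\rangle$ is $n/h$ times the trace of the middle block of $\Delta$. This trace is zero, so

$$\mathbb E[Q(B)-Q(A)]=\ell(B)^2.\tag{8.2}$$

8.1.1. *Entropy of a model.* Fix $m$ and $\rho>0$, and consider

$$\mathcal T=\{\theta(B):B\in S_m,\ \|B\|\le R,\ \ell(B)\le\rho\}$$

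with the distance

$$\operatorname{dist}(\theta_1,\theta_2)=\max\{|\theta_1-\theta_2|_\mu/\rho,\ \|\theta_1-\theta_2\|\}.$$

We claim that, for $0<\delta\le1$, the set $\mathcal T$ can be partitioned into at most $(C/\delta)^{3D_m}$ pieces of diameter at most $\delta$.

For the first term of the distance, note that $S_m$ is the image of $\mathbb R^{D_m}$ by a polynomial map of degree at most two. In the low-rank case, this map is $(B_1,B_2)\mapsto B_1B_2^\top$. Hence $\theta(B)$ is a polynomial map of degree at most four divided by a positive polynomial of degree at most four. Lemma 3 gives a partition into $(C/\delta)^{2D_m}$ pieces.

For the second term, $\theta$ is bounded and $C$-Lipschitz in operator norm on $\{\|B\|\le R\}$, because $|h(B)-h(\bar B)|\le2R\|B-\bar B\|$ there. The volumetric bound for balls of a normed space gives $(C/\delta)^{D_m}$ pieces. In the low-rank case, we apply it to the factors $B_1$ and $B_2$, which can be taken of norm at most $\sqrt R$. Intersecting the two partitions proves the claim.

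8.1.2. *Fluctuations of $Q$.* Let $\nu(\theta)=\|\theta Z\|_F^2-\mathbb E\|\theta Z\|_F^2$. Take $\theta_1,\theta_2\in\mathcal T\cup\{\theta_*\}$, and set $\Delta=\theta_1-\theta_2$ and $\Psi=\theta_1+\theta_2$. Then $\|\Psi\|\le C$ and, since $\theta_*\mu=0$, we have $\|\Psi\mu\|_F\le2\rho$.

The difference $\nu(\theta_1)-\nu(\theta_2)$ is the centered version of $\langle\Delta Z,\Psi Z\rangle$, a polynomial of degree two in $\Xi$. Its linear coefficient satisfies

$$\|J^{-1/2}(\Psi^\top\Delta\mu+\Delta^\top\Psi\mu)\|_F\le C(|\Delta|_\mu+\rho\|\Delta\|).$$

Its quadratic part has $n$ diagonal blocks, each equal to the symmetric part of $J^{-1/2}\Delta^\top\Psi J^{-1/2}$. This quadratic part has Frobenius norm at most $C|\Delta|_\mu$ and operator norm at most $C\|\Delta\|$. By Lemma 2, with probability at least $1-2e^{-x}$,

$$|\nu(\theta_1)-\nu(\theta_2)|\le C\operatorname{dist}(\theta_1,\theta_2)(\rho\sqrt x+x).\tag{8.3}$$

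We now apply chaining, assuming that $\mathcal T$ is not empty. For $k\ge0$, take a $2^{-k}$-net of $\mathcal T$ with log-cardinality at most $C(k+1)D_m$. Let $\pi_k\theta$ be a nearest point of this net, and let $\pi_{-1}\theta=\theta_*$. There are at most $e^{C(k+1)D_m}$ pairs $(\pi_{k-1}\theta,\pi_k\theta)$, each of length at most $C2^{-k}$.

Apply (8.3) to these pairs, with $x$ replaced by a large enough constant times $(k+1)(D_m+x)$. The failure probabilities add up to at most $e^{-x}$. Summing over $k$ and using the continuity of $\nu$, we obtain, with probability at least $1-e^{-x}$,

$$\sup_{\theta\in\mathcal T}|\nu(\theta)-\nu(\theta_*)|\le C\bigl(\rho\sqrt{D_m+x}+D_m+x\bigr).\tag{8.4}$$

Let $u>0$ and $w_m=D_m+L_m+u\ge1$. Use (8.4) for all $m$ and all $j\ge0$, with $\rho^2=2^jw_m$ and $x=L_m+u+j+1$. The total failure probability is at most $e^{-u}$. The right-hand side of (8.4) is at most

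$$\rho^2/8+C(w_m+j+1)\le\rho^2/4+Cw_m.$$

Given $B$, choose the smallest $j$ such that $\ell(B)\le\rho$. Then $\rho^2\le w_m+2\ell(B)^2$. By (8.2), there is therefore $C_1=C_1(R)\ge1$ such that, with probability at least $1-e^{-u}$,

$$Q(B)-Q(A)\ge\tfrac12\ell(B)^2-C_1(D_m+L_m+u)\tag{8.5}$$

for all $m$ and all $B\in S_m$ with $\|B\|\le R$. We take $K_0=8(1+R^2)C_1$.

8.1.3. *The selected model.* From now on, $m$ is an index with $A\in S_m$. Set

$$\Lambda=\|\theta(\hat A)-\theta_*\|_F^2+d(\hat h-h)^2.$$

We shall prove that

$$\mathbb P\bigl(n\Lambda>C(\operatorname{pen}(m)+u)\bigr)\le3e^{-u}\qquad\text{for all }u>0.\tag{8.6}$$

Since $n\Lambda\le CN$ always, we may assume that $\operatorname{pen}(m)\le N$ and $u\le cN$, with $c$ small. By Lemma 2, with probability at least $1-2e^{-u}$,

$$|Q(A)-N/h|\le C(\sqrt{Nu}+u).\tag{8.7}$$

In particular, $(2+2R^2)^{-1}\le Q(A)/N\le2$.

Suppose that (8.5) and (8.7) hold. We have $\operatorname{Crit}(\hat m)\le Q(A)(1+\operatorname{pen}(m)/N)$ and $\operatorname{pen}(\hat m)\le N$. Hence

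$$Q(\hat A)-Q(A)\le\frac{Q(A)}N\cdot\frac{\operatorname{pen}(m)-\operatorname{pen}(\hat m)}{1+\operatorname{pen}(\hat m)/N}\le2\operatorname{pen}(m)-2C_1(D_{\hat m}+L_{\hat m}).$$

Comparison with (8.5), applied to $\hat m$ and $\hat A$, gives

$$\tfrac12\ell(\hat A)^2+C_1(D_{\hat m}+L_{\hat m})\le2\operatorname{pen}(m)+C_1u.$$

By (8.1), this bounds the first term of $\Lambda$ as required.

The same inequalities show that $|Q(\hat A)-Q(A)|\le2\operatorname{pen}(m)+2C_1u$. Using (8.7) and $\operatorname{pen}(m)+u\le CN$, we get

$$|\hat h-h|\le(1+R^2)^2\Bigl|\frac{Q(\hat A)}N-\frac1h\Bigr|\le C\sqrt{\frac{\operatorname{pen}(m)+u}N}.$$

This proves (8.6). Integration in $u$ yields $\mathbb E\Lambda\le C\operatorname{pen}(m)/T$.

8.1.4. *Back to the matrix $A$.* Inequality (4.2) follows by looking at the first block of $\theta$. Inequality (4.4) follows from $\|A\|_F^2\le R^2d$ and

$$\tilde A-A=\hat h\Bigl(\frac{\hat A}{h(\hat A)}-\frac Ah\Bigr)+\frac{\hat h-h}hA.$$

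For (4.3), let $a=h(\hat A)/h\le1+R^2$. The first two blocks of $\theta$ give

$$\|\hat A-aA\|_F+\|H(\hat A)-aH\|_F\le C\sqrt\Lambda.$$

Consequently, $\|\hat A^\top\hat A-a^2A^\top A\|_F\le C\sqrt\Lambda$. The identity

$$H(\hat A)-aH=(1-a)(I-aA^\top A)+(\hat A^\top\hat A-a^2A^\top A)$$

then shows that $|1-a|\,\tau(A)\sqrt d\le C\sqrt\Lambda$. Since $\|\hat A-A\|_F\le C\sqrt\Lambda+|1-a|R\sqrt d$ and $\tau(A)\le1$, the proof is complete. $\square$

8.2. *Proof of Theorem 2.* Set $\delta=\sqrt{s\log(3d)/n}$. By assumption, $\delta$ is as small as we wish, and $s\le k_0$.

8.2.1. *One regression.* Fix $i$, and condition on $\mathcal G$ and on the rows $Z_l$, $l\ne d+i$. By Lemma 1,

$$Y=f+\sqrt v\,\xi,\qquad f=\sum_{l\ne d+i}\beta_lZ_l,\qquad\beta_l=-\frac{J_{d+i,l}}{H_{ii}},\qquad v=\frac{\sigma^2}{H_{ii}},$$

where $\xi$ is standard Gaussian. There is no intercept because $\theta(A)\mu=0$. We set $\beta_{d+i}=0$. The support $F_*$ of $\beta$ has at most $s-1$ elements.

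Proposition 4 of Baraud, Giraud and Huet (2009) bounds their penalty by a constant times $L_F\vee|F|$, provided that this quantity is at most $n/2$ and $N_F\ge7$. Thus $\operatorname{pen}_0(F_*)\le Cn\delta^2$.

We also need a lower bound. For $F\ne\varnothing$, Jensen's inequality bounds the left-hand side of (6.1) from below by

$$\mathbb E\bigl(\chi_2^2-\operatorname{pen}_0(F)/4\bigr)_+=2e^{-\operatorname{pen}_0(F)/8}.$$

Hence $\operatorname{pen}_0(F)\ge L_F$.

We now follow the proof of their Theorem 2. For each $F$, take a space of dimension $|F|+1$ containing $f$ and the rows indexed by $F$. Let $U_F$ and $V_F$ be the squared norms of the projections of $\xi$ on this space and on its orthogonal complement. Then $\operatorname{RSS}(F)\ge vV_F$. By (6.1), the variable

$$W=\sum_F\Bigl(U_F-\frac{\operatorname{pen}_0(F)}{4N_F}V_F\Bigr)_+$$

satisfies

$$\mathbb EW\le\sum_{k\ge0}(k+1)(3d)^{-2k-3}\le2(3d)^{-3}.$$

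Let $\hat f$ be the fitted vector. Since $\hat f-f$ belongs to the space attached to $\hat F$,

$$\operatorname{RSS}(\hat F)\ge v\|\xi\|^2+\tfrac12\|\hat f-f\|^2-2vU_{\hat F}.$$

Compare the criteria of $\hat F$ and $F_*$, using $\operatorname{RSS}(F_*)\le v\|\xi\|^2$. This gives

$$\tfrac12\|\hat f-f\|^2+\tfrac12\operatorname{pen}_0(\hat F)\frac{\operatorname{RSS}(\hat F)}{N_{\hat F}}\le v\|\xi\|^2\frac{\operatorname{pen}_0(F_*)}{N_{F_*}}+2vW.\tag{8.8}$$

By Markov's inequality and Lemma 2, we have $W\le1$ and $|\|\xi\|^2/n-1|\le C\delta$ outside an event of probability $4(3d)^{-3}$. The right-hand side of (8.8) is then at most $Cvn\delta^2$. We deduce successively that

$$\|\hat f-f\|^2\le Cvn\delta^2,\qquad|\hat v/v-1|\le C\delta,\qquad|\hat F|\le Cs.\tag{8.9}$$

The second bound follows from the triangle inequality. The third follows from $\operatorname{RSS}(\hat F)/N_{\hat F}\ge\hat v\ge v/2$ and the lower bound on the penalty.

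On the event of Lemma 4, (8.9) implies $\|\hat\beta-\beta\|\le C\delta$. Now $(e_{d+i}-\beta)/v$ is row $i$ of $\sigma^{-2}[-A,H,-A^\top]$. It is therefore estimated with Euclidean error at most $C\delta/\sigma^2$, and the error vector has at most $Cs$ nonzero entries. A union bound over $i$ proves (6.3).

8.2.2. *The variance.* The absolute row sums of $\hat\Omega-\Omega$ are at most $C\sqrt s\,\delta/\sigma^2$. Those of the symmetric matrix $\tilde\Omega-\Omega$ are at most twice this bound, and their maximum dominates its operator norm. Since $\Omega\succeq\sigma^{-2}I$,

$$(1-\eta)\Omega\preceq\tilde\Omega\preceq(1+\eta)\Omega,\qquad\eta=C\sqrt s\,\delta.$$

Under the second assumption of the theorem, $\eta\le1/2$. Let $\bar\sigma^2$ be defined as in (6.2), with $\Omega$ in place of $\tilde\Omega$. Then $|\hat\sigma^2/\bar\sigma^2-1|\le2\eta$.

Set $a_t=AX_t/\sigma$ and $q_t=X_t^\top\Omega X_t+d\ge\|a_t\|^2+d$. Expanding $\|X_{t+1}\|^2$ gives

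$$\frac{\bar\sigma^2}{\sigma^2}-1=\frac1T\sum_{t=0}^{T-1}\frac{2a_t^\top\varepsilon_t+\|\varepsilon_t\|^2-d}{q_t}.$$

By Lemma 2, the log-Laplace transform of each term, given the past, is at most $4\lambda^2$ for $|\lambda|\le1/4$. For $x\le T/4$, the average thus has modulus at most $4\sqrt{x/T}$ with probability at least $1-2e^{-x}$. Taking $x=3\log(3d)$, we obtain $|\hat\sigma^2/\sigma^2-1|\le C\sqrt s\,\delta$. Together with (6.3), this proves (6.4).

The total failure probability is at most $(4d+2)(3d)^{-3}+e^{-n/30}\le d^{-2}$. $\square$

**9. Auxiliary results.** We begin with the lemma of Section 3.

PROOF OF LEMMA 1. The density of the trajectory is proportional to $\exp(-\sum_t\|x_{t+1}-Ax_t\|^2/(2\sigma^2))$. Once $X_0,X_4,\ldots,X_{4n}$ are fixed, it factorizes over the columns of $Z$. The factor of column $y=(y_1,y_2,y_3)$ has exponent

$$-\frac1{2\sigma^2}\bigl(y^\top Jy-2y_1^\top AX_{4j-4}-2y_3^\top A^\top X_{4j}\bigr).$$

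This column is therefore Gaussian with covariance $\sigma^2J^{-1}$. Its mean $\mu_j$ satisfies $J\mu_j=(AX_{4j-4},0,A^\top X_{4j})$, and the middle block of this equation reads $\theta(A)\mu_j=0$. Finally,

$$y^\top Jy=\|y_1\|^2+\|y_2-Ay_1\|^2+\|y_3-Ay_2\|^2+\|Ay_3\|^2.$$

The upper bound on $J$ follows from the triangle inequality. The lower bound holds because the map $y\mapsto(y_1,y_2-Ay_1,y_3-Ay_2)$ has an inverse of norm at most $1+R+R^2$. $\square$

The next inequality is standard.

LEMMA 2. *Let $g$ be a standard Gaussian vector, $P$ a symmetric matrix and $b$ a vector. Set $\zeta=g^\top Pg-\operatorname{tr}P+b^\top g$ and $w=2\|P\|_F^2+\|b\|^2$. Then $\log\mathbb Ee^{\lambda\zeta}\le\lambda^2w$ whenever $|\lambda|\|P\|\le1/4$. Moreover, for $x>0$,*

$$\mathbb P\bigl(|\zeta|>2\sqrt{wx}+4\|P\|x\bigr)\le2e^{-x}.$$

PROOF. Diagonalize $P$. A coordinate with eigenvalue $p$ and linear coefficient $b_j$ contributes

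$$-\lambda p-\tfrac12\log(1-2\lambda p)+\frac{\lambda^2b_j^2}{2(1-2\lambda p)}\le\lambda^2(2p^2+b_j^2).$$

Apply Chernoff's bound with $|\lambda|=\min\{\sqrt{x/w},1/(4\|P\|)\}$. $\square$

The following entropy bound depends neither on the coefficients of the map nor on the ambient dimension. This is what makes Theorem 1 insensitive to $\mu$. The proof combines the random separation argument of Dudley (1978) with a theorem of Warren (1968): for $k\ge D$, any $k$ polynomials of degree at most $b$ on $\mathbb R^D$ realize at most $(4ebk/D)^D$ sign vectors in $\{-1,1\}^k$.

LEMMA 3. *Let $P$ be a polynomial map from $\mathbb R^D$ to a Euclidean space and $q$ a positive polynomial on $\mathbb R^D$, both of degree at most four. Let $0<\delta\le1$. If $M$ points in the range of $P/q$ lie in a ball of radius $\rho$ and have mutual distances at least $\delta\rho$, then $M\le(610/\delta)^{2D}$.*

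PROOF. Translations and dilations preserve the form $P/q$, so we may assume that the ball is the unit ball. We may also assume that $z=(\log M)/D\ge1$. For two of the points $y$ and $\bar y$,

$$(1+\|y\|^2)(1+\|\bar y\|^2)-(1+\langle y,\bar y\rangle)^2\ge\|y-\bar y\|^2\ge\delta^2.$$

The angle between $(y,1)$ and $(\bar y,1)$ is thus at least $\delta/2$. An affine function with independent standard Gaussian coefficients takes opposite signs at $y$ and $\bar y$ with probability at least $\delta/(2\pi)$.

Draw $k=\lceil4\pi\delta^{-1}\log M\rceil$ such functions independently. Note that $D\le k\le14zD/\delta$. The probability that some pair is not separated is at most $(M^2/2)e^{-k\delta/(2\pi)}\le1/2$. Hence some realization assigns distinct vectors of $\{-1,1\}^k$ to the $M$ points.

Composing these functions with $P/q$ and multiplying by $q$ produces polynomials of degree at most four with the same signs. Warren's theorem gives $e^z\le224ez/\delta$. Since $z\le e^{z/2}$, we conclude that $e^{z/2}\le610/\delta$. $\square$

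LEMMA 4. *Assume that $k_0\ge1$. With probability at least $1-e^{-n/30}$, every $b\in\mathbb R^{3d}$ with at most $2k_0$ nonzero entries satisfies*

$$\|Z^\top b\|\ge\frac{\sigma\sqrt n}{2(1+R)}\|b\|.$$

PROOF. Condition on $\mathcal G$, and fix a set $F$ of $k=\min(2k_0,3d)\le n/50$ rows. By Lemma 1, $Z_F=\mu_F+\sigma\Gamma^{1/2}\Xi_F$, where $\Xi_F$ is a standard Gaussian matrix and $\Gamma\succeq(1+R)^{-2}I$.

Restrict $Z_F$ to an $(n-k)$-dimensional subspace of $\ker\mu_F$, which removes the mean. By Davidson and Szarek (2001), the least singular value of a $k\times(n-k)$ standard Gaussian matrix is at least $\sqrt{n-k}-\sqrt k-t$ with probability at least $1-e^{-t^2/2}$. For $t=\sqrt n/3$, this lower bound exceeds $\sqrt n/2$. There are at most $(3d)^{2k_0}\le e^{n/50}$ sets $F$, and $e^{n/50-n/18}\le e^{-n/30}$. $\square$

**10. Proofs of the corollary and the propositions.**

10.1. *Proof of Corollary 1.* The first two assertions follow from Theorem 1, inequality (4.5) and $\log\binom{d^2}k\le k\log(ed^2/k)$. The estimator zero has risk at most $R^2\operatorname{rank}(A)$. This completes the upper bounds in (5.2).

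For the lower bounds, let $q=\lfloor d/2\rfloor\ge32$ and $x_0=0$. Take $A$ equal to zero except for its upper right $q\times q$ block $B$. The Kullback divergence between the law of the trajectory and its law for $A=0$ is at most $T\|B\|_F^2/2$.

Suppose that we have $M\ge4$ blocks with $\|B\|\le1$, $T\|B\|_F^2\le(\log M)/2$ and mutual squared distances at least $\Delta^2$. Fano's lemma then bounds the minimax risk from below by $\Delta^2/16$. We construct such families.

10.1.1. *Sparse matrices.* By monotonicity in $k$, it suffices to treat $k\le q^2/1000$. Set $b=\lceil4k/q\rceil$, and consider the supports of cardinality $k$ with at most $b$ entries in each row and column.

Build such a support one entry at a time. At most $q/4$ rows and $q/4$ columns are ever full, so at least $q^2/2$ choices remain at each step. There are thus at least $(q^2/(2k))^k$ supports. At most $2^k(2eq^2/k)^{k/2}$ of them share $k/2$ or more entries with a given one. A greedy selection yields

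$$M\ge\bigl(q^2/(32ek)\bigr)^{k/2}$$

supports whose symmetric differences have at least $k$ elements. In particular, $M\ge4$ and $\log M\ge ck\log(ed^2/k)$.

Marcus, Spielman and Srivastava (2015) show that a bipartite graph of maximum degree at most $b$ has a signed adjacency matrix of norm at most $2\sqrt b$. We sign each support in this way and multiply by $\delta$, where

$$\delta^2=\min\Bigl\{\frac1{4b},\frac{\log M}{2Tk}\Bigr\}.$$

The required conditions hold with $\Delta^2=k\delta^2$. Since $k/b\ge\min(k,q)/5$, the first lower bound follows.

10.1.2. *Low-rank matrices.* We may assume that $r\le q$. A uniformly random $q\times r$ sign matrix has norm at most $C\sqrt q$ with probability at least $1/2$. By Hoeffding's inequality, a Hamming ball of radius $qr/4$ has probability at most $e^{-qr/8}$. We can thus select $M\ge e^{qr/8}/2\ge4$ sign matrices of norm at most $C\sqrt q$ that differ pairwise in at least $qr/4$ entries.

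Complete them by zeros and multiply by $\delta$, where $\delta^2=c\min(1/q,1/T)$. The required conditions hold with $\Delta^2=qr\delta^2$. $\square$

10.2. *Proofs of Propositions 1 and 2.* Both proofs use the fact that a small perturbation of $A$, acting on a large state, behaves like an external input.

LEMMA 5. *Fix $A_0$, $x$ and $\sigma$, and let $E$ be a random matrix independent of the noise. Run (1.1) with $A=A_0+E/M$ and $x_0=Mx$. As $M\to\infty$, the law of $(X_t-MA_0^tx)_{t\le T}$ converges in total variation to that of*

$$W_0=0,\qquad W_{t+1}=A_0W_t+EA_0^tx+\sigma\varepsilon_t.$$

*For any $\eta>0$, the same holds if $E$ is conditioned on $\|E\|_F\le\eta M$.*

PROOF. The centered trajectory obeys the recursion of $W$ with $A_0W_t$ replaced by $(A_0+E/M)W_t$. Given $E$, the Kullback divergence of the limit law from its law is $\sum_{t<T}\mathbb E\|EW_t\|^2/(2\sigma^2M^2)$, which tends to zero. Pinsker's inequality and dominated convergence give the first assertion. The second follows because the conditioning event has probability tending to one. $\square$

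Below, $S$ denotes the cyclic shift of $\mathbb R^T$, so that $S^te_1=e_{t+1}$ for $t<T$.

10.2.1. *Proof of Proposition 1.* Split $\mathbb R^d$ into blocks of dimensions $T$, $1$ and $q=d-T-1\ge d/2$. Let $x=(e_1,1,0)$ and $x_0=Mx$.

Under the first hypothesis, $\sigma=1$ and $A=\operatorname{diag}(S,2,2I_q)$. Under the second, $\sigma=1/2$ and $A=\operatorname{diag}(S,2,I_q/2)+E/M$, where

$$E=\begin{pmatrix}\Gamma_1&0&0\\\Gamma_2&0&0\\0&\tfrac32\zeta&0\end{pmatrix}.$$

The entries of $\Gamma_1$ and $\Gamma_2$ are $\mathcal N(0,3/4)$, those of $\zeta$ are $\mathcal N(0,1/3)$, and all are independent. We condition on $\|E\|_F\le M$. All these matrices have norm at most $3$ and at most $T(T+1)+2d\le3d$ nonzero entries.

The centering in Lemma 5 is the same under both hypotheses. Let us check that the limit laws also agree. Under the second hypothesis, the first $T+1$ coordinates receive independent Gaussian inputs of variance $3/4+1/4=1$, as they do under the first. They are independent of the last block, which satisfies

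$$W_{t+1}=\tfrac12W_t+\tfrac32\,2^t\zeta+\tfrac12\varepsilon_t.$$

Thus $W_t=(2^t-2^{-t})\zeta+Y_t$, where $Y_0=0$ and $Y_{t+1}=(Y_t+\varepsilon_t)/2$. The coordinates of this block are independent centered Gaussian processes. At times $j\le t$, each has covariance

$$\frac{(2^j-2^{-j})(2^t-2^{-t})+2^{j-t}(1-4^{-j})}3=2^{t-j}\,\frac{4^j-1}3.$$

This is the covariance of the autoregression with coefficient $2$ and unit noise. (The same reflection of an explosive root underlies the examples of Nielsen (2008).)

The total variation distance between the two hypotheses therefore tends to zero. For any matrix $B$,

$$\|B-2I_q\|_F^2+\|B-I_q/2\|_F^2\ge9q/8.$$

Apply this to the last diagonal block of $\check A$. One of the two average risks is at least $9q/16-o(1)$, which exceeds $d/4$ for large $M$. $\square$

10.2.2. *Proof of Proposition 2.* Let $q=d-T\ge d/2$ and $x=(e_1,0)$. The two matrices are $\operatorname{diag}(S,aI_q)$ with $a\in\{0,1/2\}$. Denote by $Y^a$ an autoregression in $\mathbb R^q$ with coefficient $a$ and unit noise, started at zero.

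Under hypothesis $a$, apply Lemma 5 with $E$ equal to zero except for its lower left $q\times T$ block. The columns of this block are

$$Y^{1/2-a}_{t+1}-aY^{1/2-a}_t,\qquad t=0,\ldots,T-1,$$

where $Y^{1/2-a}$ is independent of the noise. Condition on $\|E\|_F\le\eta M$.

In the limit, the last block of $W$ is the sum of independent copies of $Y^0$ and $Y^{1/2}$ under either hypothesis. The first block is independent of it and has the same law in both cases, and the centerings agree. The total variation distance thus tends to zero. Since $\|B\|_F^2+\|B-I_q/2\|_F^2\ge q/8$ for every $B$, the supremum of the risk is at least $q/16\ge d/32$. $\square$
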